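\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\rm\bfseries{Remark}}
\newtheorem{exm}[thm]{\rm\bfseries{Example}}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\s}{{\mathbb S}}
\newcommand{\CP}{{\mathbb{CP}}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\Fr}{\operatorname{Fr}}

\begin{document}

\title[Circle actions and scalar curvature]{Positive scalar curvature on $4$-manifolds with circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which closed oriented $4$-manifolds with a smooth circle action carry a metric of positive scalar curvature, invariant or not, provided the orbit $3$-orbifold has no bad $2$-suborbifold. The answer depends only on the fundamental group modulo the orbit and on the parity of the weights at the fixed points. The proviso holds whenever $b_1=0$, the action is semi-free, or the orbits are $\pi_1$-injective. Without it, we obtain criteria up to one stabilization and up to finite covers.
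\end{abstract}
\keywords{Circle actions, $3$-orbifolds, positive scalar curvature, Yamabe invariant.}

\maketitle

\section{Introduction}

Let $X$ be a closed, connected, oriented $4$-manifold with a smooth, effective action of $\s^1$. A principal orbit represents a central element $h\in\pi_1(X)$, and we put $Q=\pi_1(X)/\langle h\rangle$. Near a fixed point the action has the form $(z,w)\mapsto(t^az,t^bw)$, where the coprime integers $a,b$ are called the \emph{weights}. The orbit space is a $3$-manifold. We make it into an orbifold $Y$, the \emph{orbit orbifold}, whose singular set is the union of those circles which consist entirely of exceptional orbits. As in \cite{C1}, $Y$ is called \emph{pseudo-good} if it has no bad $2$-suborbifold.

We say that a manifold or orbifold is \emph{PSC} if it carries a metric of positive scalar curvature. No invariance is required of the metric. Our main result is the following classification.

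\begin{thm}\label{main}
Suppose $Y$ is pseudo-good. Then the following are equivalent.
\begin{itemize}
\item[(a)] $X$ is PSC.
\item[(b)] For some $k\geq0$, some finite cover of $X\#k(\s^2\times\s^2)$ is PSC.
\item[(c)] $Q$ is virtually free, or some fixed point has an even weight.
\end{itemize}
If these conditions fail, the Yamabe invariant of $X$ is zero.
\end{thm}

\begin{rem}
(1) Finite groups count as virtually free. The weight $0$, which occurs along a fixed surface, counts as even.

(2) The orbifold $Y$ is automatically pseudo-good if $b_1(X)=0$, if the action is semi-free, or if $h$ has infinite order (Lemma \ref{group}).

(3) Curvature obstructions for these manifolds have been approached through Seiberg-Witten theory. For fixed-point free actions the invariants are computed by the formulas of Baldridge \cite{Ba1} and Chen \cite{C1}. When $b_2^+>1$, they vanish if there is a fixed point \cite{Ba2}, or more generally if $h$ has finite order \cite{C2}. Theorem \ref{main} decides when this vanishing is accompanied by positive scalar curvature. Often it is not, and the reason is a parity.

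(4) For general $4$-manifolds, (b) does not imply (a): consider a simply connected non-spin surface of general type. Homeomorphic oriented smooth $4$-manifolds are stably diffeomorphic \cite{Go}. So if $X$ fails (c) in Theorem \ref{main}, no smooth structure on $X$ is PSC.

(5) The closest existence results are the following. Simply connected $4$-manifolds with a circle action are PSC by the classification of Fintushel \cite{F1,F2} and Pao \cite{P}. Wiemeler \cite{W} constructs invariant metrics when there is a fixed component of codimension $2$. We reduce to Wiemeler's theorem by changing the action. The moves used for this are equivariant blow-downs and Pao's replacement trick, both familiar from \cite{F1,F2,P,Ba2}.

(6) The obstruction rests on the minimal hypersurface method of Schoen and Yau \cite{SY}. The idea of applying it to torsion classes is due to Schick \cite{Sc}. Bolotov \cite{Bo1,Bo2} used a spin obstruction of the same kind as ours to show that a particular circle bundle over $T^3\#(\s^1\times\s^2)$ is not PSC.
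\end{rem}

For fixed-point free actions the answer takes the following form.

\begin{cor}\label{seifert}
Suppose the action is fixed-point free and $Y$ is pseudo-good. Then $X$ is PSC if and only if $Y$ is PSC, and in that case the metric on $X$ may be chosen invariant. In particular, a principal circle bundle over a closed oriented $3$-manifold is PSC if and only if its base is PSC.
\end{cor}

The last statement answers, for oriented $3$-dimensional bases, a question of Gromov \cite{Gr} about circle bundles over large manifolds. It was proved by S. He \cite{H} under the assumption that the fiber is homotopically nontrivial. Kumar and Sen \cite{KS} showed that it fails over $4$-dimensional bases.

Theorem \ref{main} is false for bad orbit orbifolds (Example \ref{badex}). To state what holds in general, observe that if $h=1$ the action lifts to the universal cover $\tilde X$. We call the action \emph{odd} if $h=1$ and the involution $-1\in\s^1$ fixes a surface in $\tilde X$. The name is borrowed from Atiyah and Hirzebruch \cite{AH}. The next two theorems make no assumption on $Y$.

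\begin{thm}\label{stable}
Suppose $Q$ is not virtually free. If the action is odd, then $X\#(\s^2\times\s^2)$ is PSC. If it is not odd, then $X\#k(\s^2\times\s^2)$ is not PSC for any $k\geq0$.
\end{thm}

\begin{thm}\label{virtual}
Suppose the action has a fixed point. Then $X$ has a finite cover which is PSC if and only if $\pi_1(X)$ is virtually free or the action is odd.
\end{thm}

These results fall short of a complete classification. We do not decide whether $X$ itself is PSC when $Y$ contains a bad $2$-suborbifold, no weight is even, and either $Q$ is virtually free or the action is odd. Every other case is decided.

Section 2 collects facts about the orbit orbifold and about surgery on orbits. The two halves of Theorem \ref{main} are proved in Sections 3 and 4. Section 5 contains examples, and Theorems \ref{stable} and \ref{virtual} are proved in Section 6.

\section{The orbit orbifold and surgery on orbits}

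We recall the structure of the orbit space $|Y|=X/\s^1$ from \cite{F1,F2}. It is a compact oriented $3$-manifold whose boundary is the image of the fixed surfaces. For $t\in\s^1$, let $\rho(t)\in SO(3)$ be the rotation through $\arg t$ about a fixed axis. An exceptional orbit with isotropy group $\Z_\alpha$ has a neighborhood $\s^1\times B^3$ on which
\begin{equation}\label{slice}
t\cdot(z,w)=(t^\alpha z,\rho(t^\beta)w),\qquad \gcd(\alpha,\beta)=1.
\end{equation}
A change of trivialization changes $\beta$ by a multiple of $\alpha$.

The exceptional orbits form disjoint circles and open arcs in the interior of $|Y|$, along each of which the multiplicity $\alpha$ is constant. The circles make up the singular set of $Y$. Each arc joins two isolated fixed points, and the preimage of its closure is a smooth $2$-sphere. The arcs ending at a fixed point with weights $(a,b)$ have multiplicities $|a|$ and $|b|$, an arc of multiplicity $1$ being omitted.

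Weights are computed in oriented coordinates. If all fixed points are isolated, the localization formula \cite{AB} applied to the class $1$ gives
\begin{equation}\label{loc}
\sum_i\frac1{a_ib_i}=0 .
\end{equation}

\begin{lem}\label{group}
(1) $Q=\pi_1^{orb}(Y)$.

(2) If $Y$ contains a bad $2$-suborbifold, then the action is not semi-free, $b_1(X)>0$, and $h$ has finite order.
\end{lem}

\begin{proof}
(1) The union of the principal orbits is a circle bundle, so its fundamental group modulo $h$ is that of its base. Filling in the exceptional orbits over a circle or an arc of multiplicity $\alpha$ kills, modulo $h$, the $\alpha$-th power of its meridian. Filling in fixed points adds no relation modulo $h$. At an isolated fixed point the meridians of the two arcs are conjugate up to inversion, and their multiplicities are coprime. If there is only one arc, its meridian is already trivial. Hence the meridians of all arcs die, and only the relations of $\pi_1^{orb}(Y)$ remain.

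(2) A bad $2$-suborbifold $S$ is a sphere with one cone point, or with two of different orders. It therefore meets some singular circle exactly once. Thus there are exceptional orbits and $b_1(X)\geq b_1(|Y|)>0$. If there is a fixed point, then $h=1$. Otherwise the preimage of $S$ is a Seifert manifold over $S$ with nonzero Euler number. It has finite fundamental group and contains a principal orbit.
\end{proof}

We use the geometrization of $3$-orbifolds \cite{BLP,KL} in the following form (see \cite{BMP,MM}). A closed orientable pseudo-good $3$-orbifold is finitely covered by a manifold. It splits along spherical $2$-suborbifolds into irreducible orbifolds, each of which is either spherical or finitely covered by an aspherical manifold. We also use that closed $3$-manifold groups are residually finite and virtually torsion-free, and that a closed aspherical $3$-manifold has a finite cover with $b_1>0$ (see \cite{Ag,AFW}).

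\begin{lem}\label{cover}
Suppose there are no fixed surfaces. There is a finite cover $X_1\to X$, to which the action lifts, such that the manifold $Y_1=X_1/\s^1$ has torsion-free fundamental group equal to $\pi_1(X_1)/\langle h\rangle$. Moreover:
\begin{itemize}
\item[(1)] if $Y$ is pseudo-good, the orbit orbifold of $X_1$ has no singular circles;
\item[(2)] if $Q$ is infinite, the degree may be taken to be at least $2$;
\item[(3)] if $Q$ is not virtually free, we may arrange that $Y_1=M\#M'$, with $M$ aspherical and $b_1(M)>0$.
\end{itemize}
\end{lem}

\begin{proof}
Replace the multiplicity $\alpha$ of each singular circle by the order $r$ of its meridian in $Q$. The new orbifold still has fundamental group $Q$, and its local groups inject, so it is good. It is thus finitely covered by a manifold $Y_1$, and we may take $Q_1=\pi_1(Y_1)$ to be torsion-free.

Let $X_1$ correspond to the preimage of $Q_1$ in $\pi_1(X)$. This subgroup contains $h$, so the action lifts. Both $X_1/\s^1$ and $Y_1$ are the branched cover of $|Y|$ determined by $Q_1$, so they coincide. A singular circle of $Y$ is covered by circles of multiplicity $\alpha/r$. If $Y$ is pseudo-good, then $r=\alpha$, which gives (1).

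Any further finite cover of $Y_1$ serves equally well, and this gives (2). If $Q$ is not virtually free, $Y_1$ has an aspherical prime summand $M$. A finite cover of $M$ with $b_1>0$ pulls back under the pinch map $Y_1\to M$ to a cover of $Y_1$ which has it as a summand. This gives (3).
\end{proof}

\begin{lem}\label{spin}
Suppose $-1\in\s^1$ has at most isolated fixed points in $X$. Then $X$ has a spin structure with the following property: a principal orbit, with normal framing pulled back from the orbit space, inherits the non-bounding spin structure.
\end{lem}

\begin{proof}
By hypothesis there are no fixed surfaces and all multiplicities are odd. Remove the fixed points, and let $q$ be the orbit map. On a slice $\C\times\R$ through an exceptional orbit, $q$ is given by $(z,s)\mapsto(z^\alpha,s)$. These charts make the target a smooth oriented $3$-manifold, and we choose a spin structure on it.

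Over the principal orbits, $TX$ is the sum of the line spanned by the generating vector field and the pull-back of the tangent bundle of the target. So we get a spin structure there. An invariant frame along a principal orbit lifts to a closed loop in the spin bundle, which is the stated property.

Along the circle $|z|=\delta$, $s=0$ in a slice, $dq$ is a loop of degree $\alpha-1$ in $GL^+(2,\R)$. As $\alpha$ is odd, this loop is null-homotopic in $GL^+(3,\R)$. Hence the spin structure extends across the exceptional orbits. It extends across the fixed points because their links are simply connected.
\end{proof}

Write $V(m,u)$ for $\s^2\times D^2$ with the action $t\cdot(s,z)=(\rho(t^m)s,t^uz)$. Let $\tau(s,z)=(\rho(z)s,z)$ be the Gluck twist of $\s^2\times\s^1$. Then
\begin{equation}\label{gluck}
\tau^k:\partial V(m,u)\longrightarrow\partial V(m+ku,u)
\end{equation}
is equivariant. If $k$ is even, $\tau^k$ extends to a (non-equivariant) diffeomorphism of $\s^2\times D^2$, since $\pi_1(SO(3))=\Z_2$.

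A principal orbit has a neighborhood $B^3\times\s^1$ whose boundary is $\partial V(0,1)$. Let $X^+$ be the result of replacing this neighborhood by $V(0,1)$. Let $X^\tau$ be the result of replacing it by $V(1,1)$, glued in by $\tau$. These are the two surgeries on the orbit. The first creates a fixed sphere. The second creates two isolated fixed points, with weights $(1,1)$ and $(1,-1)$.

\begin{lem}\label{surgery}
(1) If the action is odd, then $X^+$ is diffeomorphic to $X\#(\s^2\times\s^2)$.

(2) If some fixed point has weights $(1,\pm1)$, then $X^\tau$ is diffeomorphic to $X\#(\s^2\times\s^2)$.

(3) If there are fixed points with weights $(1,1)$ and $(1,-1)$, then $X=Z^\tau$ for an $\s^1$-manifold $Z$ with the same orbit orbifold and two fewer fixed points.
\end{lem}

\begin{proof}
Let $\Fr(X)$ be the oriented frame bundle. Denote by $\hat h\in\pi_1(\Fr(X))$ the class of the orbit of a frame, and by $\epsilon$ the class of an essential loop in the fiber $SO(4)$. Both are central. Isotopy classes of framed circles in a $4$-manifold correspond to free homotopy classes of loops in its frame bundle. The manifolds $X^+$ and $X^\tau$ are the surgeries on the classes $\hat h$ and $\hat h\epsilon$ respectively.

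The circle $\s^1\times\{0\}$ in $\s^4=\partial(D^2\times B^3)$, with its product framing, has class $\epsilon$ and complement $D^2\times\s^2$. Therefore surgery on the class $\epsilon$ in $X$ yields $X\#(\s^2\times\s^2)$.

(1) We must show that $\hat h=\epsilon$. Since $h=1$, $\hat h$ lies in $\pi_1(\Fr(\tilde X))$, which is generated by $\epsilon$. There is nothing to prove if $\epsilon=1$. Otherwise $\tilde X$ is spin, and $\hat h=1$ would mean that the circle action lifts to the spin bundle. Then $-1$ would lift to an involution. But at a point of a surface fixed by $-1$, its differential is a rotation through $\pi$ in a plane, and both lifts of this rotation to $Spin(4)$ have order $4$.

(2) The orbit of a frame at such a fixed point is the loop $\mathrm{diag}(t,t^{\pm1})$, which is null-homotopic in $SO(4)$. So $\hat h=1$.

(3) Join the two points in $|Y|$ by an arc of principal orbits, radial near its ends. Its preimage is an invariant sphere. As the two points are of opposite types, this sphere has a neighborhood $V(1,1)$. Using \eqref{gluck}, replace the neighborhood by $B^3\times\s^1$. In the orbit space, one ball free of singular circles is replaced by another.
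\end{proof}

\section{Proof of Theorem \ref{main}: existence}

Two results on scalar curvature are needed.
\begin{itemize}
\item The PSC property is preserved by surgeries of codimension at least $3$ \cite{GL,SY}. For $4$-manifolds these include connected sums and surgeries on circles.
\item A closed connected manifold with an effective circle action having a fixed component of codimension $2$ is PSC (Wiemeler \cite[Theorem 1.1]{W}).
\end{itemize}

The next proposition simplifies the action while keeping track of the parity of the weights.

\begin{prop}\label{reduce}
Suppose the action has fixed points, all of them isolated. Then $X$ is diffeomorphic to $X_0\#N$, where $N$ is a possibly empty connected sum of copies of $\CP$ and $\CPb$, and $X_0$ carries an effective circle action of one of the following two kinds.
\begin{itemize}
\item[(i)] It has a fixed surface.
\item[(ii)] It has fixed points, all with weights $(1,\pm1)$. Its orbit orbifold is $Y$, and it agrees with the given action near the singular circles.
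\end{itemize}
If all the weights of $X$ are odd, then (ii) holds, $N$ is empty, and $X_0$ has as many fixed points as $X$. If some weight of $X$ is even and (ii) holds, then $N$ is non-empty.
\end{prop}

\begin{proof}
Let $m$ be the largest absolute value of a weight, and suppose $m\geq2$. Let $S$ be the sphere over an arc of multiplicity $m$. Orient $S$, so that its tangential weights at the two poles are $m$ and $-m$, and let $u,u'$ be the normal weights there. These are prime to $m$, so $0<|u|,|u'|<m$.

The normal bundle of $S$ is an equivariant complex line bundle, which is determined by $u$ and $u'$. Its degree is $e=\pm(u-u')/m$. Thus $|e|\leq1$, and there are two cases.

\emph{Case $e=\pm1$.} Here $|u|+|u'|=m$. A tubular neighborhood of $S$ is the equivariant blow-up of a ball carrying a linear action with weights $u,u'$, with one of its two orientations. Blow it down. This splits off a copy of $\CP$ or $\CPb$, and replaces the two poles by a single fixed point whose weights have absolute values $|u|,|u'|$.

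\emph{Case $e=0$.} Here $u=u'$, and a tubular neighborhood of $S$ is $V(m,u)$. Choose an even integer $k$ such that $m'=m+ku$ satisfies $|m'|\leq|u|$. Replace $V(m,u)$ by $V(m',u)$, glued in by \eqref{gluck}. Since $k$ is even, the result is diffeomorphic to the manifold we started with. The weights $\pm m$ at the poles have become $\pm m'$, which have the same parity. If $m'=0$, there is now a fixed sphere, and we stop.

Suppose no fixed sphere has appeared. In either case the orbit space has been changed only by replacing a regular neighborhood of an arc by another ball. The new ball contains a fixed point, and every exceptional arc entering it ends at one. So the singular circles are untouched and no new ones arise. The number of weights of absolute value $m$ has decreased, and no larger weight has been created. The process therefore terminates in (i) or (ii).

If all weights are odd, then $|u|+|u'|\neq m$ and $m'\neq0$ at every step. So only the second move occurs, and we end in (ii). Conversely, if we end in (ii) using only the second move, all the weights were odd to begin with.
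\end{proof}

\begin{prop}\label{even}
If some fixed point has an even weight, then $X$ is PSC. No assumption on $Y$ is needed.
\end{prop}

\begin{proof}
By Wiemeler's theorem we may assume that the fixed points are isolated. Write $X\cong X_0\#N$ as in Proposition \ref{reduce}. In case (i) both summands are PSC.

In case (ii), $N$ is non-empty, and by \eqref{loc} $X_0$ has fixed points of both types $(1,1)$ and $(1,-1)$. Blowing up a point of the first type gives an action on $X_0\#\CPb$ which fixes the exceptional sphere. Blowing up a point of the second type, using the opposite orientation, gives such an action on $X_0\#\CP$. Both manifolds are therefore PSC. Now $X$ is the connected sum of one of them with further copies of $\CP$ and $\CPb$.
\end{proof}

\begin{prop}\label{free}
If $Y$ is pseudo-good and $Q$ is virtually free, then $X$ is PSC. If in addition the action is fixed-point free, then $Y$ is PSC and the metric on $X$ may be chosen invariant.
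\end{prop}

\begin{proof}
By Proposition \ref{even} we may assume that no weight is even. In particular $Y$ is closed. Split $Y$ along spherical $2$-suborbifolds into irreducible pieces. Their fundamental groups inject into $Q$, so they are virtually free. No piece can then be covered by a closed aspherical manifold, and all pieces are spherical. The orbifold $Y$ is recovered from them by orbifold $0$-surgeries. The construction of Gromov and Lawson \cite{GL} is equivariant under the local groups, so $Y$ has an orbifold metric $g_Y$ of positive scalar curvature.

If the action is fixed-point free, choose an invariant $1$-form $\eta$ which equals $1$ on the generating vector field. Then $q^*g_Y+\delta^2\eta^2$ is a smooth invariant metric on $X$, where $q$ is the orbit map. By O'Neill's formula its scalar curvature converges uniformly to that of $g_Y$ as $\delta\to0$.

If there are fixed points, Proposition \ref{reduce} allows us to assume that all of them have weights $(1,\pm1)$. By \eqref{loc} the two types occur equally often. By Lemma \ref{surgery}(3), $X$ is obtained by surgeries on circles from a fixed-point free $\s^1$-manifold with orbit orbifold $Y$. That manifold is PSC, and hence so is $X$.
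\end{proof}

This proves that (c) implies (a) in Theorem \ref{main}.

\section{Proof of Theorem \ref{main}: non-existence}

We use the following two facts.
\begin{itemize}
\item If a closed oriented $4$-manifold is PSC, each nonzero class in $H_3$ is represented by an embedded oriented hypersurface whose components are PSC \cite{SY}.
\item A closed oriented PSC $3$-manifold is a connected sum of spherical space forms and copies of $\s^1\times\s^2$ \cite{Pe}.
\end{itemize}

\begin{prop}\label{obstruct}
Suppose $Q$ is not virtually free, and that either
\begin{itemize}
\item[(i)] $-1\in\s^1$ has at most isolated fixed points in $X$, or
\item[(ii)] $h\neq1$.
\end{itemize}
Then $X\#k(\s^2\times\s^2)$ is not PSC for any $k\geq0$.
\end{prop}

\begin{proof}
In both cases there are no fixed surfaces. The hypotheses pass to the cover $X_1$ of Lemma \ref{cover}, and a PSC metric on a stabilization of $X$ lifts to one on a stabilization of $X_1$. So we may assume that $|Y|=M\#M'$, with $M$ aspherical and $b_1(M)>0$, and that $G=\pi_1(|Y|)=\pi_1(X)/\langle h\rangle$ is torsion-free.

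Let $K=M\vee K(\pi_1(M'),1)$. This is an aspherical space with fundamental group $G$. Choose a primitive class $a\in H^1(M;\Z)$ and an embedded loop $\gamma\subset M$ with $a(\gamma)=1$. By general position, $\gamma$ has a tubular neighborhood $U=\gamma\times D^2$ which avoids the connected sum region and consists of principal orbits.

Put $W=X\#k(\s^2\times\s^2)$, with the sums formed away from the preimage of $U$. Let $f:W\to K$ be the composite of the collapse $W\to X$, the orbit map and the pinch map. We may assume that $f^{-1}(U)=\s^1\times U$, and that $f$ is the projection there.

Regard $a$ as a class on $K$. Represent $f^*a$ by a smooth map $W\to\s^1$ which on $\s^1\times U$ is the projection to $\gamma$. Let $Z_0$ be a regular level set. It meets $f^{-1}(U)$ in a solid torus $\s^1\times D^2$, the preimage of one meridian disc of $U$.

Suppose $W$ is PSC. Then the Poincar\'e dual of $f^*a$ is also represented by a hypersurface $Z_1$ with PSC components. The cooriented hypersurfaces $Z_0$ and $Z_1$ are regular level sets of homotopic maps to $\s^1$. So they cobound a cooriented hypersurface in $W\times[0,1]$.

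The fundamental group of each component of $Z_1$ is a free product of finite groups and a free group. Its homomorphism to the torsion-free group $G$ factors through the free group. As $K$ is aspherical, $f|_{Z_1}$ factors up to homotopy through a graph. Pushing the graph off $\gamma$, we conclude that
\begin{equation}\label{miss}
f|_{Z_1}\ \text{is homotopic to a map which misses } U.
\end{equation}
We show that in each case this contradicts the bordism between $Z_0$ and $Z_1$.

\emph{Case (i).} Give $W$ the spin structure coming from Lemma \ref{spin}. Then $Z_0$, $Z_1$ and the bordism between them inherit spin structures. Given a closed spin $3$-manifold $Z$ and a map $g:Z\to K$, make $g$ transverse to $\gamma$. The product structure of $U$ frames the normal bundle of $g^{-1}(\gamma)$, so we obtain
$$
\sigma(Z,g)=[g^{-1}(\gamma)]\in\Omega_1^{Spin}=\Z_2 .
$$
Transversality shows that this is an invariant of spin bordism over $K$.

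By \eqref{miss}, $\sigma(Z_1,f)=0$. On the other hand, the preimage of $\gamma$ in $Z_0$ is a single principal orbit, and its normal framing in $W$ is pulled back from the orbit space. So $\sigma(Z_0,f)=1$ by Lemma \ref{spin}. This is a contradiction.

\emph{Case (ii).} Let $C=\langle h\rangle$, and choose a prime $\ell$ such that $C$ maps onto $\Z_\ell$. Realize the central extension $1\to C\to\pi_1(W)\to G\to1$ by a fibration $p:B\to K$ with fiber $K(C,1)$. Since $B$ is aspherical, there is a map $F:W\to B$ inducing the identity on $\pi_1$. By homotopy lifting we may take $p\circ F=f$.

The fundamental group of $p^{-1}(U)$ is a central extension of $\Z$ by $C$, so it is $C\times\Z$. Hence there is $x\in H^1(p^{-1}(U);\Z_\ell)$ with $x(h)=1$. Let $\Theta\in H^2(U,\partial U;\Z_\ell)$ be the Thom class of $\gamma$. By excision, $x\cup p^*\Theta$ defines a class $v\in H^3(B;\Z_\ell)$ which vanishes on the complement of $p^{-1}(U)$.

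By \eqref{miss} and homotopy lifting, $\langle F^*v,[Z_1]\rangle=0$. The value on $Z_0$ is computed on the solid torus $\s^1\times D^2$, whose core is a principal orbit. It equals $\pm x(h)=\pm1$. But $Z_0$ and $Z_1$ are homologous, so this is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{seifert}]
We have shown that (c) implies (a), and (a) trivially implies (b). Suppose (c) fails. Then $Q$ is not virtually free and all weights are odd. Take $X_1$ as in Lemma \ref{cover}. It has no singular circles, so all its finite isotropy groups have odd order.

Let $X_2$ be any finite cover of $X_1$. If $X_1$ has a fixed point, the action lifts to $X_2$. If not, $X_1$ is a principal circle bundle over $Y_1$, and $X_2$ is a principal circle bundle over a finite cover of $Y_1$. Either way $X_2$ carries an action satisfying the hypotheses of Proposition \ref{obstruct}(i), so no stabilization of $X_2$ is PSC. Every finite cover of $X\#k(\s^2\times\s^2)$ is covered by a stabilization of some such $X_2$. Thus (b) fails.

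A closed manifold of dimension at least $3$ with a nontrivial circle action has non-negative Yamabe invariant (Paternain and Petean \cite{PP}). So the invariant is zero when $X$ is not PSC.

For the corollary, if $X$ is PSC then $Q$ is virtually free by the theorem, and $Y$ is PSC by Proposition \ref{free}. If $Y$ is PSC, the proof of that proposition gives an invariant metric of positive scalar curvature on $X$.
\end{proof}

\section{Examples: spun $3$-manifolds}

\begin{exm}
Let $M$ be a closed oriented aspherical $3$-manifold. The manifolds $(\s^1\times M)^+$ and $(\s^1\times M)^\tau$ are the spin and the twisted spin of $M$ (cf. \cite{Pl}). They have the same fundamental group and homology, and they differ by a Gluck twist. The first has a fixed sphere and is PSC. The second has only the weights $\pm1$, so its Yamabe invariant is zero. If $M$ is a homology sphere, both are homology $4$-spheres.
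\end{exm}

\begin{exm}
Let $l$ be a knot in the same $M$, and let $a,b\geq2$ be coprime. Take a fixed-point free $\s^1$-manifold with orbit space $M$ whose exceptional orbits lie over $l$, with local model \eqref{slice} for $(\alpha,\beta)=(a,b)$. Replace the neighborhood $\s^1\times B^3$ of one exceptional orbit by $V(b,a)$. The resulting $X$ has two fixed points, with weights $(a,\pm b)$, and its orbit orbifold is the manifold $M$. By Theorem \ref{main}, $X$ is PSC if and only if $ab$ is even, whatever the knot $l$.
\end{exm}

\begin{exm}\label{badex}
This example shows that $Y$ must be assumed pseudo-good in Theorem \ref{main}. Let $\s^1$ act on $\s^3$ with weights $(1,2)$. For odd $n\geq1$, the subgroup $\Z_n$ acts freely, and $\s^1/\Z_n$ acts effectively on the lens space $L_n=\s^3/\Z_n$. Let $X_n$ be the equivariant sum of $\s^1\times L_n$ and $\s^1\times T^3$ along principal orbits, where the circle acts on the factors $L_n$ and $\s^1$ respectively. The action is fixed-point free, and its orbit orbifold contains a teardrop. We have
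$$
\pi_1(X_n)=\Z_n\times(\Z*\Z^3),
$$
with $h$ generating $\Z_n$.

The action on $\s^1\times\s^3$ is odd. By the proof of Lemma \ref{surgery}(1), its framed principal orbit is a standard circle in a ball. Hence $X_1$ is diffeomorphic to $(\s^1\times\s^3)\#(\s^1\times T^3)^+$. So $X_1$ is PSC although it fails (c). For $n>1$, $X_n$ is not PSC by Proposition \ref{obstruct}(ii), although it is finitely covered by $X_1$.
\end{exm}

\section{Application: bad orbit orbifolds}

We begin with an observation. Suppose $h=1$ and there are no fixed surfaces, and let $X_1$ be as in Lemma \ref{cover}. Then $\pi_1(X_1)=\pi_1(Y_1)$. Every orbit of $X_1$ projects to a point of $Y_1$, so it is null-homotopic. It follows that $X_1$ and $\tilde X$ have the same isotropy groups. In particular,
\begin{equation}\label{oddtest}
\text{the action is odd}\iff -1\ \text{fixes a surface in } X_1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{stable}]
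If the action is odd, then $X\#(\s^2\times\s^2)\cong X^+$ by Lemma \ref{surgery}(1). This manifold has a fixed sphere, so it is PSC.

Suppose the action is not odd. If $h\neq1$, apply Proposition \ref{obstruct}(ii). If $h=1$, there are no fixed surfaces, since these would lift to $\tilde X$. By \eqref{oddtest}, Proposition \ref{obstruct}(i) applies to $X_1$, and the conclusion for $X$ follows.
\end{proof}

For Theorem \ref{virtual}, the idea is that a finite cover has enough fixed points to split off a copy of $\s^2\times\s^2$. This one summand can then be used repeatedly.

\begin{proof}[Proof of Theorem \ref{virtual}]
Here $h=1$ and $Q=\pi_1(X)$. The action lifts to every finite cover, and the lift is odd if and only if the original action is. So the ``only if'' part follows from Theorem \ref{stable}.

For the converse, Proposition \ref{even} allows us to assume that all weights are odd. By Proposition \ref{reduce} we may then assume that they are $(1,\pm1)$. This change does not affect oddness, because orbits with isotropy of even order lie over the singular circles. If $\pi_1(X)$ is finite, then $b_1(X)=0$ and Theorem \ref{main} applies. So assume that $\pi_1(X)$ is infinite.

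Call an $\s^1$-manifold \emph{simple} if it has fixed points, all with weights $(1,\pm1)$, and all its orbits are null-homotopic. A simple manifold with at least four fixed points has the form $Z^\tau$, by \eqref{loc} and Lemma \ref{surgery}(3). Here $Z$ still has fixed points, so the surgery is on a null-homotopic circle and does not change $\pi_1$. Thus $Z$ is simple, with the same orbit orbifold. By Lemma \ref{surgery}(2),
\begin{equation}\label{split}
Z^\tau\cong Z\#(\s^2\times\s^2).
\end{equation}

Take $X_1$ as in Lemma \ref{cover}, of degree at least $2$. It is simple and has at least four fixed points. So $X_1\cong Z\#(\s^2\times\s^2)$, where $Z$ is simple and has the same orbit orbifold as $X_1$.

If the action on $X$ is odd, then by \eqref{oddtest} $Z$ has an orbit whose isotropy has even order. That orbit is null-homotopic, so the action on $Z$ is odd. By Lemma \ref{surgery}(1), $X_1\cong Z^+$, which is PSC.

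Suppose finally that the action is not odd and that $\pi_1(X)$ is virtually free. All multiplicities in $Z$ are then odd. We claim that if $Z$ has a singular circle, then
$$
Z\#(\s^2\times\s^2)\cong Z'\#(\s^2\times\s^2),
$$
where $Z'$ is simple, has orbit space $Y_1$ and odd multiplicities, and has one singular circle fewer.

To see this, take an orbit over the circle, with neighborhood \eqref{slice}. As $\alpha$ is odd, we can choose the trivialization so that $\beta$ is odd. Replace the neighborhood by $V(\beta,\alpha)$, and call the result $Z''$. Its orbit space is again $Y_1$. It has two new fixed points, which lie on the chosen circle, so that this circle is no longer part of the singular set of the orbit orbifold.

The surgery was on a null-homotopic circle, so $Z''$ is the connected sum of $Z$ with an $\s^2$-bundle over $\s^2$. All weights and multiplicities of $Z''$ are odd, so $Z''$ is spin by Lemma \ref{spin}. Hence the bundle is trivial, and $Z''\cong Z\#(\s^2\times\s^2)$.

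By Proposition \ref{reduce}, $Z''$ carries another action with the same orbit orbifold and the same number of fixed points, all with weights $(1,\pm1)$. There are at least four of them. The exceptional orbits of this action come from $Z$, so they are null-homotopic and the action is simple. Applying \eqref{split} to it proves the claim.

By induction, $X_1\cong Z_*\#(\s^2\times\s^2)$, where the action on $Z_*$ is semi-free with orbit space $Y_1$. Since $\pi_1(Y_1)$ is virtually free, $Z_*$ is PSC by Proposition \ref{free}. Therefore $X_1$ is PSC.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} I. Agol, {\em The virtual Haken conjecture}, Doc. Math. {\bf 18} (2013), 1045--1087.

\bibitem{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, {\em $3$-Manifold Groups}, European Mathematical Society, 2015.

\bibitem{AB} M.F. Atiyah and R. Bott, {\em The moment map and equivariant cohomology}, Topology {\bf 23} (1984), 1--28.

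\bibitem{AH} M.F. Atiyah and F. Hirzebruch, {\em Spin-manifolds and group actions}, in: Essays on Topology and Related Topics, Springer, 1970, 18--28.

\bibitem{Ba1} S. Baldridge, {\em Seiberg-Witten invariants, orbifolds, and circle actions}, Trans. Amer. Math. Soc. {\bf 355} (2003), 1669--1697.

\bibitem{Ba2} S. Baldridge, {\em Seiberg-Witten vanishing theorem for $S^1$-manifolds with fixed points}, Pacific J. Math. {\bf 217} (2004), 1--10.

\bibitem{BLP} M. Boileau, B. Leeb and J. Porti, {\em Geometrization of $3$-dimensional orbifolds}, Ann. of Math. {\bf 162} (2005), 195--290.

\bibitem{BMP} M. Boileau, S. Maillot and J. Porti, {\em Three-dimensional orbifolds and their geometric structures}, Panoramas et Synth\`eses {\bf 15}, Soc. Math. France, 2003.

\bibitem{Bo1} D. Bolotov, {\em Gromov's macroscopic dimension conjecture}, Algebr. Geom. Topol. {\bf 6} (2006), 1669--1676.

\bibitem{Bo2} D. Bolotov, {\em About the macroscopic dimension of certain PSC-manifolds}, Algebr. Geom. Topol. {\bf 9} (2009), 21--27.

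\bibitem{C1} W. Chen, {\em Seiberg-Witten invariants of $3$-orbifolds and non-K\"ahler surfaces}, J. G\"okova Geom. Topol. {\bf 6} (2012).

\bibitem{C2} W. Chen, {\em Seifert fibered four-manifolds with nonzero Seiberg-Witten invariant}, arXiv:1103.5681.

\bibitem{F1} R. Fintushel, {\em Circle actions on simply connected $4$-manifolds}, Trans. Amer. Math. Soc. {\bf 230} (1977), 147--171.

\bibitem{F2} R. Fintushel, {\em Classification of circle actions on $4$-manifolds}, Trans. Amer. Math. Soc. {\bf 242} (1978), 377--390.

\bibitem{Go} R. Gompf, {\em Stable diffeomorphism of compact $4$-manifolds}, Topology Appl. {\bf 18} (1984), 115--120.

\bibitem{Gr} M. Gromov, {\em Four lectures on scalar curvature}, in: Perspectives in Scalar Curvature, Vol. 1, World Scientific, 2023.

\bibitem{GL} M. Gromov and H.B. Lawson, {\em The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. {\bf 111} (1980), 423--434.

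\bibitem{H} S. He, {\em Twisted $S^1$ stability and positive scalar curvature obstruction on fiber bundles}, preprint.

\bibitem{KL} B. Kleiner and J. Lott, {\em Geometrization of three-dimensional orbifolds via Ricci flow}, Ast\'erisque {\bf 365} (2014), 101--177.

\bibitem{KS} A. Kumar and B. Sen, {\em Circle bundles with PSC over large four manifolds}, preprint.

\bibitem{MM} D. McCullough and A. Miller, {\em Manifold covers of $3$-orbifolds with geometric pieces}, Topology Appl. {\bf 31} (1989), 169--185.

\bibitem{P} P.S. Pao, {\em Nonlinear circle actions on the $4$-sphere and twisting spun knots}, Topology {\bf 17} (1978), 291--296.

\bibitem{PP} G. Paternain and J. Petean, {\em Minimal entropy and collapsing with curvature bounded from below}, Invent. Math. {\bf 151} (2003), 415--450.

\bibitem{Pe} G. Perelman, {\em Ricci flow with surgery on three-manifolds}, arXiv:math/0303109.

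\bibitem{Pl} S. Plotnick, {\em Equivariant intersection forms, knots in $S^4$, and rotations in $2$-spheres}, Trans. Amer. Math. Soc. {\bf 296} (1986), 543--575.

\bibitem{Sc} T. Schick, {\em A counterexample to the (unstable) Gromov-Lawson-Rosenberg conjecture}, Topology {\bf 37} (1998), 1165--1168.

\bibitem{SY} R. Schoen and S.-T. Yau, {\em On the structure of manifolds with positive scalar curvature}, Manuscripta Math. {\bf 28} (1979), 159--183.

\bibitem{W} M. Wiemeler, {\em Circle actions and scalar curvature}, Trans. Amer. Math. Soc. {\bf 368} (2016), 2939--2966.

\end{thebibliography}

\end{document}
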